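\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sE{{\mathcal E}} \def\sJ{{\mathcal J}} \def\sN{{\mathcal N}}
\def\bE{{\mathbb E}} \def\bP{{\mathbb P}} \def\bR{{\mathbb R}}

\begin{document}

\title{\bf Necessary and sufficient conditions for the Harnack inequality for Dirichlet forms with non-local~part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet form
\[
\sE(f,f)=\frac12\int_{\bR^d}\nabla f\cdot a\nabla f\,dx+\frac12\iint (f(y)-f(x))^2J(x,dy)\,dx,
\]
where $a$ is measurable and uniformly elliptic and $J$ may be singular. We characterize the kernels $J$ for which the elliptic Harnack inequality holds, both when the constant may depend on the radius and when it may not. The scale-invariant inequality holds if and only if $J$ satisfies a reverse doubling condition with an exponent larger than $d-2$. We also find the sharp order of the constant in Foondun's Harnack inequality, and we extend the scale-invariant characterization to a class of symmetric processes on doubling metric spaces.
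\end{abstract}

\section{Introduction}

The purpose of this article is to determine when the Harnack inequality holds for functions that are harmonic with respect to the Dirichlet form
\begin{equation}\label{form}
\sE(f,f)=\frac12\int_{\bR^d}\nabla f\cdot a\nabla f\,dx+\frac12\int_{\bR^d}\int_{\bR^d}(f(y)-f(x))^2J(x,dy)\,dx .
\end{equation}
The associated process is a diffusion which also jumps from $x$ into a set $A$ at rate $J(x,A)$. When $J=0$, the inequality follows from uniform ellipticity by Moser's theorem \cite{Mo}. In the presence of jumps it can fail.

Foondun \cite[Theorem 2.7]{Fo} considered kernels $J(x,y)\,dy$ whose small jumps are dominated by a radial L\'evy measure and whose large jumps occur at a bounded rate. He proved a Harnack inequality on balls of radius $R\le1$, with a constant depending on $R$, under the additional condition
\begin{equation}\label{foondun}
J(x,z)\le k_rJ(y,z)\quad\text{for }x,y\in B(x_0,r/2),\ z\notin B(x_0,r),\qquad k_r\le Cr^{-\beta}.
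\end{equation}
We replace \eqref{foondun} by a condition which is necessary as well as sufficient. We also show that the constant can be taken independent of $R$ if and only if, for some $\gamma>d-2$,
\begin{equation}\label{RD}
\int_{B(x,s)}J(y,A)\,dy\le C\Big(\frac sr\Big)^{\gamma}\int_{B(x,r)}J(y,A)\,dy
\end{equation}
whenever $x\in\bR^d$, $0<s\le r\le1$ and $A\subset B(x,2r)^c$. Neither condition involves $a$, and neither changes if $J$ is replaced by a comparable kernel. So both forms of the Harnack inequality are stable.

Here is how these results compare with earlier ones.
\begin{itemize}
\item Chen and Kumagai \cite{CK} proved a scale-invariant parabolic Harnack inequality for \eqref{form}. They assume a pointwise upper bound on $J$, a nondegeneracy condition, and the condition UJS of \cite{BBK}, which amounts to \eqref{RD} with $\gamma=d$. Chen, Kumagai and Wang \cite{CKW1} characterized the parabolic inequality on metric measure spaces, and UJS is part of their characterization. For the elliptic inequality we find that the threshold is $d-2$, and no pointwise bound on $J$ is needed.

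\item The closest earlier result is that of Bogdan and Sztonyk \cite{BS}. They proved that a nondegenerate symmetric stable L\'evy process satisfies the Harnack inequality if and only if its L\'evy measure satisfies a \emph{relative Kato condition}. Our condition \eqref{RK} is modeled on theirs, and our proof of necessity follows their idea. Their proof of sufficiency uses translation invariance and homogeneity, which are not available here.

\item Elliptic Harnack inequalities on metric measure spaces are studied in \cite{CKW2} for pure jump forms under pointwise bounds on the kernel, and in \cite{CY} for mixed $p$-energy forms. Chen and Meng \cite{CM} recently proved scale-invariant inequalities for operators in non-divergence form, under a version of \eqref{foondun} with $k_r$ bounded. Malmquist \cite{Ma} has partial criteria for isotropic unimodal L\'evy jump processes. Those processes need not have any scaling, and we do not settle that case.

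\item Weak Harnack inequalities, H\"older regularity and near-diagonal heat kernel lower bounds are known without any condition like \eqref{foondun}; see \cite{GHH} and \cite{HY}. Accordingly, we claim no novelty for the estimates of Section 3. We prove them in the form that we need.
\end{itemize}

The article is arranged as follows. The results are stated in Section 2. Section 3 contains heat kernel bounds, and Section 4 contains estimates for Green functions and occupation times. The Harnack inequality at a given radius is treated in Section 5, and the scale-invariant inequality in Section 6. Section 7 gives examples which show that the results are sharp.

\section{Statement of results}

We write $B(x,r)$ for the open ball and $|A|$ for the Lebesgue measure of $A$. All sets and functions are measurable. Unless we say otherwise, $c,c_1,c_2,\dots$ are positive constants depending only on $d$ and on the numbers $\Lambda$ and $K$ below, and $c$ may change from one occurrence to the next.

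\begin{assumption}\label{A1}
The matrix $a(x)$ is symmetric, and $\Lambda^{-1}|\xi|^2\le\xi\cdot a(x)\xi\le\Lambda|\xi|^2$ for all $x,\xi\in\bR^d$.
\end{assumption}

\begin{assumption}\label{A2}
The measure $J(x,dy)\,dx$ is symmetric, $J(x,\{x\})=0$, and
\[
K:=\sup_x\int(1\wedge|x-y|^2)\,J(x,dy)<\infty .
\]
\end{assumption}

Put
\[
\sJ_sf(x)=\int_{|y-x|>s}f(y)\,J(x,dy),\qquad n(s)=\sup_x\sJ_s1(x).
\]
Then $n(s)\le Ks^{-2}$ for $s\le1$, and $K=\sup_x\int_0^1\sJ_{\sqrt t}1(x)\,dt$. In one statement we need the supremum inside this integral.

\begin{assumption}\label{A3}
$K^*:=\int_0^1n(\sqrt t)\,dt<\infty$.
\end{assumption}

Assumptions \ref{A2} and \ref{A3} follow from the standing hypotheses of \cite{Fo}. These are symmetry, a bound $J(x,y)\le\tilde J(|x-y|)$ for $|x-y|\le1$ with $\int_{|h|\le1}|h|^2\tilde J(|h|)\,dh\le K_1$, and $n(1)\le K_2$. They give $K\le K^*\le K_1+K_2$. The factor $\frac12$ in the non-local part of \eqref{form}, which is absent from \cite{Fo}, is only a normalization.

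\begin{lemma}\label{process}
Under Assumptions \ref{A1} and \ref{A2}, $(\sE,H^1(\bR^d))$ is a conservative regular Dirichlet form. Its Hunt process $X$ has a properly exceptional set $\sN$ such that for $x\notin\sN$ the law of $X_t$ under $\bP^x$ has a density
\begin{equation}\label{diag}
p(t,x,y)\le ct^{-d/2},\qquad t>0.
\end{equation}
Moreover, for $x\notin\sN$, every stopping time $T$ and every $h\ge0$ with $h(t,y,y)=0$,
\begin{equation}\label{levy}
\bE^x\sum_{t\le T}h(t,X_{t-},X_t)=\bE^x\int_0^T\!\!\int h(t,X_t,y)\,J(X_t,dy)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in H^1(\bR^d)$ and let $F$ be the Hardy--Littlewood maximal function of $|\nabla f|$. Then $|f(x)-f(y)|\le c|x-y|(F(x)+F(y))$ for $x,y$ outside a null set; see \cite{Ha}. By symmetry, neither marginal of $J(x,dy)\,dx$ charges null sets. Hence the non-local part of $\sE(f,f)$ is at most $c(\|F\|_2^2+\|f\|_2^2)\le c\|f\|_{H^1}^2$, and the form is closed and regular on $H^1(\bR^d)$.

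By \cite[Theorem 1.1]{MUW}, a symmetric jump-diffusion is conservative if the distance function has bounded local energy density, $K<\infty$, and the logarithm of the volume of balls is $O(r\log r)$ as $r\to\infty$. This applies here. Since $\sE(f,f)\ge c\|\nabla f\|_2^2$, we have Nash's inequality
\begin{equation}\label{nash}
\|f\|_2^{2+4/d}\le c\,\sE(f,f)\|f\|_1^{4/d}.
\end{equation}
It gives \eqref{diag}, by \cite{CKS} and \cite[Theorem 3.1]{BBCK}. For the existence of $X$ and the L\'evy system formula \eqref{levy}, see \cite[Theorem 7.2.1 and Section 5.3]{FOT}.
\end{proof}

Let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and $\Delta X_t=X_t-X_{t-}$. By \eqref{diag}, $\bP^x(\tau_{B(z,R)}>cR^2)\le\frac12$ for a suitable $c$. The Markov property then gives
\begin{equation}\label{mean}
\bE^x\tau_{B(z,R)}\le cR^2 .
\end{equation}
A bounded function $u$ on $\bR^d$ is \emph{harmonic} in a ball $B$ if $u(x)=\bE^xu(X_{\tau_B})$ for $x\in B\setminus\sN$. This is equivalent to the martingale definition of \cite{Fo}. It implies $u(x)=\bE^xu(X_T)$ for all stopping times $T\le\tau_B$.

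For $R\in(0,1]$, the \emph{Harnack constant} $H(R)$ is the smallest $H\ge1$ such that
\[
u(x)\le Hu(x'),\qquad x,x'\in B(z_0,R/2)\setminus\sN,
\]
for every $z_0\in\bR^d$ and every bounded $u\ge0$ which is harmonic in $B(z_0,R)$.

We compare it with a quantity that depends on $J$ alone. Let $g_r(x)=\int_{|x|}^rs^{1-d}ds$ for $|x|<r$, and $g_r(x)=0$ otherwise. This is a multiple of the classical Green function of $B(0,r)$ with pole at $0$. For $f\ge0$,
\begin{equation}\label{fubini}
\int g_r(x-y)f(y)\,dy=\int_0^rs^{1-d}\int_{B(x,s)}f(y)\,dy\,ds .
\end{equation}
The \emph{relative Kato constant} $\kappa(r)$ is the smallest $\kappa\ge1$ such that
\begin{equation}\label{RK}
\int g_r(x-y)J(y,A)\,dy\le\kappa\,r^{2-d}\int_{B(x,r)}J(y,A)\,dy
\end{equation}
for all $x\in\bR^d$ and $A\subset B(x,2r)^c$. In these definitions the value is $\infty$ if no finite constant works. Our main results are the following.

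\begin{theorem}\label{T1}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Let $\delta=1/(120d)$ and $R\in(0,1]$.
\begin{enumerate}[(a)]
\item $\kappa(R)\le cH(R)$.
\item If Assumption \ref{A3} also holds, then $H(R)\le ce^{K^*}\kappa(\delta R)$.
\end{enumerate}
In particular, under the three assumptions, the Harnack inequality holds for every $R\in(0,1]$ if and only if $\kappa(r)<\infty$ for every $r\in(0,1]$.
\end{theorem}

Example \ref{E3} shows that Assumption \ref{A3} cannot be dropped from this equivalence when $d\ge5$. It is not needed in the remaining theorems.

\begin{theorem}\label{T2}
Suppose Assumptions \ref{A1} and \ref{A2} hold. The following are equivalent.
\begin{enumerate}[(i)]
\item $\sup_{R\le1}H(R)<\infty$.
\item $\sup_{r\le1}\kappa(r)<\infty$.
\item Condition \eqref{RD} holds for some $\gamma>d-2$ and $C<\infty$.
\end{enumerate}
\end{theorem}

Next we return to pointwise conditions. Let $k(r)$ be the smallest $k\ge1$ such that, for a.e.\ $x$ and all $A\subset B(x,2r)^c$,
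\begin{equation}\label{ujs}
J(x,A)\le\frac{k}{|B(x,r)|}\int_{B(x,r)}J(y,A)\,dy .
\end{equation}
The first inequality in \eqref{foondun} gives $k(r)\le k_{2r}$. Set $\Theta(k)=k^{1-2/d}$ if $d\ge3$, $\Theta(k)=1+\log k$ if $d=2$, and $\Theta\equiv1$ on $[1,\infty]$ if $d=1$.

\begin{theorem}\label{T3}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Then $H(R)\le c\,\Theta(k(\delta R))$ for all $R\in(0,1]$.
\end{theorem}

So the comparison in \eqref{foondun} is needed at one scale only, and the growth of $k_r$ need not be restricted. When $k_r\le Cr^{-\beta}$ and $d\ge3$, we obtain $H(R)=O(R^{-\beta(1-2/d)})$. By Example \ref{E1}, this exponent is sharp.

The proof of Theorem \ref{T2} works in a wider setting, which includes pure jump processes. Let $(E,\rho)$ be a separable metric space with a Borel measure $\mu$, and put $V(x,r)=\mu(B(x,r))$. Let $X$ be a conservative $\mu$-symmetric strong Markov process with c\`adl\`ag paths, defined from every starting point of $E$, which satisfies \eqref{levy} for a kernel $J$. Harmonic functions are defined as before. We write $p^B$ for the transition density of $X$ killed on leaving $B$.

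\begin{assumption}\label{A4}
There are $\alpha,\theta>0$, $L\ge2$ and $R_0\in(0,\infty]$ such that $0<V(x,R)\le L(R/r)^LV(x,r)<\infty$ for $x\in E$ and $0<r\le R$, and the following hold for every ball $B=B(x,r)$ with $r\le R_0$.
\begin{enumerate}[(a)]
\item $p^B$ exists, and $p^B(t,y,z)\le L(r^\alpha/t)^\theta/V(x,r)$ for $t>0$ and $y,z\in B$.
\item $\bP^x(X_{r^\alpha}\in A,\ r^\alpha<\tau_{B(x,Lr)})\ge\mu(A)/(LV(x,r))$ for $A\subset B(x,r/L)$.
\item $\bP^x(\tau_B\le t)\le Lt/r^\alpha$ for $t>0$.
\end{enumerate}
\end{assumption}

These conditions allow singular kernels. For instance, they hold for the stable processes of \cite{BS}. Put
\[
j(x,s;A)=\frac{s^\alpha}{V(x,s)}\int_{B(x,s)}J(y,A)\,\mu(dy).
\]

\begin{theorem}\label{T4}
Suppose Assumption \ref{A4} holds. The following are equivalent.
\begin{enumerate}[(i)]
\item There are $C<\infty$ and $\delta_0\in(0,1)$ such that $u(y)\le Cu(z)$ for $y,z\in B(x_0,\delta_0R)$, whenever $x_0\in E$, $R\le R_0$, and $u\ge0$ is bounded on $E$ and harmonic in $B(x_0,R)$.
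\item There is $C<\infty$ such that $\int_0^rj(x,s;A)\,\frac{ds}s\le Cj(x,r;A)$ for $x\in E$, $r\le R_0$ and $A\subset B(x,2r)^c$.
\item There are $C<\infty$ and $\epsilon>0$ such that $j(x,s;A)\le C(s/r)^\epsilon j(x,r;A)$ for $x\in E$, $s\le r\le R_0$ and $A\subset B(x,2r)^c$.
\end{enumerate}
\end{theorem}

\section{Upper and lower bounds for the heat kernel}

Assumptions \ref{A1} and \ref{A2} are in force in Sections 3--5, and starting points are always taken outside $\sN$. We will kill the process at its first large jump. For $s\in(0,1]$ and $D$ open, let
\[
\sigma_s=\inf\{t>0:|\Delta X_t|>s\},\qquad Q_t^{s,D}f(x)=\bE^x[f(X_t);\,t<\sigma_s\wedge\tau_D].
\]
Let $q_s^D(t,x,y)$ be the density of $Q^{s,D}_t$, and let $G_s^D=\int_0^\infty Q_t^{s,D}dt$, with density $G_s^D(x,y)$. These objects increase with $s$ and with $D$. We omit $D$ when $D=\bR^d$. We also write $G^Df(x)=\bE^x\int_0^{\tau_D}f(X_t)\,dt$.

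Let $\sE^s$ be the form with jump kernel $1_{(|x-y|\le s)}J(x,dy)$, and let $P_t^s$ be its semigroup. The next lemma is a form of Meyer's construction; compare \cite[Section 3]{BBCK}.

\begin{lemma}\label{meyer}
If $0\le f\in L^2$ and $t\le s^2$, then $e^{-K}P_t^sf\le Q_t^sf\le P_t^sf$ a.e.
\end{lemma}

\begin{proof}
The operator $\sJ_s$ is symmetric on $L^2$, with norm at most $n(s)$. By \eqref{levy} and the strong Markov property at $\sigma_s$, the semigroup $P_t$ of $X$ satisfies
\[
P_t=Q^s_t+\int_0^tQ^s_v\,\sJ_s\,P_{t-v}\,dv .
\]
So the generator of $Q_t^s$ is that of $P_t$ minus $\sJ_s$. Its quadratic form is
\[
\sE(f,f)+\int f\,\sJ_sf\,dx=\sE^s(f,f)+\int f^2\,\sJ_s1\,dx .
\]
Since $0\le\sJ_s1\le Ks^{-2}$, the claim follows from the Feynman--Kac formula.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{upper}
For $0<t\le s^2\le1$, $x\notin\sN$ and a.e.\ $y$,
\begin{equation}\label{up1}
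q_s(t,x,y)\le ct^{-d/2}e^{-|x-y|/s}\,(t/s^2)^{|x-y|/(3s)} .
\end{equation}
In particular,
\begin{equation}\label{up2}
q_s(t,x,y)\le cs^{-d}e^{-|x-y|/s}\qquad\text{if }|x-y|\ge2ds .
\end{equation}
\end{proposition}

\begin{proof}
The form $\sE^s$ satisfies \eqref{nash}. Let $\Gamma$ be its energy density. By \cite[Theorem 3.25]{CKS}, the kernel of $P_t^s$ is bounded for a.e.\ $(x,y)$ by
\[
ct^{-d/2}\inf_\psi\exp\Big(-|\psi(x)-\psi(y)|+ct\max_\pm\|e^{\mp2\psi}\Gamma[e^{\pm\psi}]\|_\infty\Big),
\]
where $\psi$ runs over the compactly supported Lipschitz functions. If $\psi$ has Lipschitz constant $\lambda$, then $|e^h-1|\le|h|e^{|h|}$ gives $e^{\mp2\psi}\Gamma[e^{\pm\psi}]\le c\lambda^2e^{2\lambda s}$. So the kernel is at most
\[
ct^{-d/2}\exp\big(-\lambda|x-y|+ct\lambda^2e^{2\lambda s}\big).
\]
Choose $\lambda s=1+\frac13\log(s^2/t)$. Then $t\lambda^2e^{2\lambda s}\le ts^{-2}e^{3\lambda s}=e^3$. Thus the kernel of $P_t^s$, and hence $q_s$, satisfies \eqref{up1} for a.e.\ $(x,y)$.

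To reach every $x\notin\sN$, write $Q_t^sf(x)=Q^s_h(Q^s_{t-h}f)(x)$ for continuous $f\ge0$ with compact support. The measures $Q_h^s(x,\cdot)$ are absolutely continuous and converge weakly to the point mass at $x$ as $h\downarrow0$. Since the right side of \eqref{up1} is continuous, the bound passes to the limit.
\end{proof}

\begin{proposition}\label{exit}
For $r\le1$, $t>0$ and $x\notin\sN$, we have $\bP^x(\tau_{B(x,r)}\le t)\le ct/r^2$.
\end{proposition}

\begin{proof}
Let $s=r/(3d+6)$. We may assume $t\le s^2$. If $|x-y|\ge r/2$, the last exponent in \eqref{up1} is at least $1+d/2$. Also $\bP^x(\sigma_s\le t)\le tn(s)$ by \eqref{levy}. Therefore
\[
\bP^x(|X_t-x|\ge r/2)\le tn(s)+cts^{-2-d}\int e^{-|x-y|/s}dy\le ct/r^2 .
\]
If $\tau=\tau_{B(x,r)}\le t$, then $|X_t-x|\ge r/2$ or $|X_t-X_\tau|\ge r/2$. The strong Markov property at $\tau$ completes the proof.
\end{proof}

\subsection{Lower bounds}

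We use Nash's logarithmic argument \cite{Na,FS}. Its adaptation to jumps comes from \cite{BBCK} and is also used in \cite{Fo}.

\begin{proposition}\label{lower}
There is $M=M(d,\Lambda,K)\ge2$ such that for $s\le1$ and $x\notin\sN$,
\[
q_s^{B(x,Ms)}(s^2,x,y)\ge cs^{-d}\qquad\text{for a.e. }y\in B(x,s).
\]
\end{proposition}

\begin{proof}
The process $s^{-1}X_{s^2t}$ has coefficients $a(sx)$ and $s^2J(sx,sA)$, for which $\Lambda$ and $K$ are no larger than before. So we may take $s=1$ and $x=0$.

\emph{Step 1.} Let $\varphi(y)=2^{-d}e^{-|y_1|-\dots-|y_d|}$. This probability density satisfies the Poincar\'e inequality $\int(h-\int h\varphi)^2\varphi\le4\int|\nabla h|^2\varphi$; see \cite{BL}. Let $f\ge0$ be bounded and supported in $B(0,2)$, with $\int f=1$. For $\epsilon>0$ put
\[
w=P_t^1f+\epsilon,\qquad\Phi(t)=\int\varphi\log w\,dy .
\]
The map $t\mapsto P^1_tf$ is continuously differentiable in $L^2$ for $t>0$, and $\varphi/w\in H^1$. Hence $\Phi'(t)=-\sE^1(P_t^1f,\varphi/w)$.

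Since $|\nabla\varphi|=\sqrt d\,\varphi$, the local part of this expression is
\[
\frac12\int(\varphi\nabla\log w-\nabla\varphi)\cdot a\nabla\log w\ge c_1\int\varphi|\nabla\log w|^2-c_2 .
\]
For the non-local part, the inequality between the arithmetic and geometric means gives, for $|y-z|\le1$,
\[
(w(z)-w(y))\Big(\frac{\varphi(z)}{w(z)}-\frac{\varphi(y)}{w(y)}\Big)\le\big(\sqrt{\varphi(z)}-\sqrt{\varphi(y)}\big)^2\le c|y-z|^2\varphi(y).
\]
Consequently $\Phi'\ge-c_3+\frac{c_1}4\int\varphi\,(\log w-\Phi)^2$.

\emph{Step 2.} Let $t\in[\frac18,\frac12]$. We have $\int P_t^1f=1$ by Lemma \ref{process} applied to $\sE^1$. The proof of Proposition \ref{upper} gives $P_t^1f(y)\le ce^{-|y|}$. So $P_t^1f\ge c_4$ on a subset of $B(0,c_5)$ of measure at least $c_6$. By Step 1, the function $Y=\log c_4-\Phi$ satisfies
\[
Y'\le c_3-c_7(Y^+)^2\qquad\text{on }[\tfrac18,\tfrac12].
\]
Comparison with the supersolution $\sqrt{c_3/c_7}+(c_7(t-\frac18))^{-1}$ gives $\Phi\ge-c_8$ on $[\frac14,\frac12]$, uniformly in $f$ and $\epsilon$.

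If $\tilde f$ is another function like $f$, Jensen's inequality yields
\[
\int\varphi\,(P^1_tf+\epsilon)(P^1_t\tilde f+\epsilon)\ge e^{-2c_8},\qquad t\in[\tfrac14,\tfrac12].
\]
Letting $\epsilon\downarrow0$ and using $\varphi\le1$, we get $\int\tilde f\,P^1_{2t}f\ge e^{-2c_8}$. By Lemma \ref{meyer}, $q_1(t,\cdot,\cdot)\ge c_9$ a.e.\ on $B(0,2)\times B(0,2)$ for $t\in[\frac12,1]$. As at the end of the proof of Proposition \ref{upper}, it follows that $q_1(1,0,y)\ge c_9$ for a.e.\ $y\in B(0,2)$.

\emph{Step 3.} Let $M\ge2d+1$ and $B=B(0,M)$, and let $f\ge0$ be bounded and supported in $B(0,1)$. By the strong Markov property and \eqref{up2},
\begin{align*}
Q_1^{1,B}f(0)&=Q_1^1f(0)-\bE^0\big[Q^1_{1-\tau_B}f(X_{\tau_B});\,\tau_B<1\wedge\sigma_1\big]\\
&\ge(c_9-ce^{-M})\|f\|_1 .
\end{align*}
Now take $M$ large.
\end{proof}

\section{Some estimates}

Recall that $\delta=1/(120d)$. If $D$ is a ball of radius $R$, $s\ge\delta R$ and $f\ge0$, then \eqref{diag} and \eqref{mean} give
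\begin{equation}\label{late}
\int_{s^2}^\infty\bE^x[f(X_t);\,t<\tau_D]\,dt\le G^D(P_{s^2}f)(x)\le cR^{2-d}\|f\|_1 .
\end{equation}

\begin{proposition}\label{green}
Let $R\le1$, $D=B(z_0,R)$, $D'=B(z_0,2R/3)$, $\delta R\le s\le R$ and $x\in D'\setminus\sN$.
\begin{enumerate}[(a)]
\item $G_s^D(x,y)\ge cR^{2-d}$ for a.e.\ $y\in D'$.
\item $G_s^D(x,y)\le cR^{2-d}$ for a.e.\ $y$ with $|x-y|\ge2ds$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $h_0=\delta R/M$ and $h\in[h_0/2,h_0]$. Then $h\le s$, and $B(z,Mh)\subset D$ for $z\in D'$. By Proposition \ref{lower}, $q_s^D(h^2,z,\cdot)\ge ch^{-d}$ a.e.\ on $B(z,h)$ for every $z\in D'\setminus\sN$.

Divide the segment from $x$ to $y$ into $m=\lceil8M/\delta\rceil$ equal parts. Each has length at most $h/3$. For each division point $x_i$, the set $B(x_i,h/3)\cap D'$ has measure at least $ch^d$. Integrating over these sets in the semigroup identity gives $q_s^D(mh^2,x,y)\ge cR^{-d}$. Now integrate with respect to $t=mh^2$.

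(b) Use \eqref{up2} for $t\le s^2$ and \eqref{late} for $t>s^2$.
\end{proof}

Part (b) can fail for $G^D$, because a jump can carry the singularity of the Green function to another point. The next proposition shows that the supremum of a potential is nevertheless controlled by the supremum of the classical potential. The proof is a renewal argument in the spirit of Khas'minskii's lemma, with a truncation of the jumps that varies in time.

\begin{proposition}\label{kato}
Suppose Assumption \ref{A3} holds. For $r\le1$, $x\notin\sN$ and bounded $f\ge0$,
\[
\bE^x\int_0^{r^2}f(X_t)\,dt\le ce^{K^*}\Big(\sup_{z}\int g_r(z-y)f(y)\,dy+r^{2-d}\|f\|_1\Big).
\]
\end{proposition}

\begin{proof}
Let $T=\inf\{t>0:|\Delta X_t|>\sqrt t\}$. By \eqref{levy}, the expected number of times $t\le1$ with $|\Delta X_t|>\sqrt t$ is at most $K^*$. So $T>0$ a.s., and the infimum is attained on $\{T\le1\}$. Put $F(t)=\bP^x(T>t)$. By \eqref{levy} again,
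\[
1-F(t)=\int_0^t\bE^x\big[\sJ_{\sqrt v}1(X_v);\,v<T\big]dv,\qquad t\le1 .
\]
Thus $F$ is absolutely continuous, $F(0)=1$, and $F'(t)\ge-n(\sqrt t)F(t)$ a.e. Hence $F(1)\ge e^{-K^*}$.

The event $\{t<T\}$ is contained in $\{t<\sigma_{\sqrt t}\}$. So \eqref{up1} with $s=\sqrt t$ gives
\[
\bE^x\int_0^{r^2\wedge T}f(X_t)\,dt\le c\int f(y)\int_0^rs^{1-d}e^{-|x-y|/s}\,ds\,dy .
\]
If $|x-y|\ge r$, the inner integral is at most $cr^{2-d}$. If $|x-y|<r$, split it at $s=|x-y|$ to bound it by
\[
c|x-y|^{2-d}+g_r(x-y)\le c\big(g_r(x-y)+r^{2-d}\big).
\]
Let $I$ be the expression in parentheses in the statement, and let $S<\infty$ be the supremum of the left side over $x\notin\sN$. The strong Markov property at $T$ gives $S\le cI+(1-e^{-K^*})S$, which proves the claim.
\end{proof}

\section{The Harnack inequality}

Fix $R\le1$ and $z_0\in\bR^d$, and put
\[
r=\delta R,\qquad U=B(z_0,3R/5),\qquad D'=B(z_0,2R/3),\qquad D=B(z_0,R).
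\]
Any ball of radius $r$ which meets $U$ lies in $D'$.

The next proposition says that jumps of size at most $3r$ never obstruct the Harnack inequality in $D$. This is why Theorems \ref{T1} and \ref{T3} need a hypothesis at only one scale. The proof is a variant of the balayage arguments in \cite{BBCK} and \cite{BBK}.

\begin{proposition}\label{split}
Let $u\ge0$ be bounded on $\bR^d$ and harmonic in $D$, and put $f=1_U\,\sJ_{3r}u$. For $x,x'\in B(z_0,R/2)\setminus\sN$,
\begin{gather}
r^{2-d}\|f\|_1\le r^{2-d}\int_{D'}\sJ_ru(y)\,dy\le cu(x'),\label{s1}\\
u(x)\le cu(x')+\bE^x\int_0^{r^2}f(X_t)\,dt .\label{s2}
\end{gather}
\end{proposition}

\begin{proof}
Stopping at $\sigma_r\wedge\tau_D$ and using \eqref{levy}, we get
\[
u(x')\ge\bE^{x'}[u(X_{\sigma_r});\,\sigma_r\le\tau_D]=G_r^D(\sJ_ru)(x').
\]
So \eqref{s1} follows from Proposition \ref{green}(a).

Now let $s=3r$ and $\zeta=\sigma_s\wedge\tau_D$, and consider the annulus
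\[
A=\{y:2ds<|y-x|<(2d+2)s\}.
\]
Since $(2d+2)s\le R/10$, we have $B(x,(2d+2)s)\subset U$. Put $C_t=\int_0^t1_A(X_v)\,dv$ and, for $m>0$,
\[
w_m(y)=\bE^y\big[e^{-mC_\zeta}u(X_\zeta)\big]\ge0 .
\]
We have $u(y)=\bE^yu(X_\zeta)$ and $1-e^{-mC_\zeta}=m\int_0^\zeta e^{-m(C_\zeta-C_t)}dC_t$. The Markov property therefore gives
\[
u=w_m+G_s^D(m1_Aw_m)\qquad\text{on }D\setminus\sN .
\]
Apply Proposition \ref{green}(b) at $x$ and Proposition \ref{green}(a) at $x'$. Uniformly in $m$, we obtain
\begin{equation}\label{s3}
u(x)-w_m(x)\le cR^{2-d}\int_Amw_m\,dy\le c\,G_s^D(m1_Aw_m)(x')\le cu(x').
\end{equation}

As $m\to\infty$, $w_m(x)$ tends to $\bE^x[u(X_\zeta);\,C_\zeta=0]$. Let $T\le\tau_U$ be the exit time from $B(x,(2d+\frac12)s)$. If $T<\sigma_s$, then $X_T\in A$ and $T<\zeta$. Since $A$ is open and the paths are right continuous, this forces $C_\zeta>0$. So $C_\zeta=0$ implies $\zeta=\sigma_s\le\tau_U$. By \eqref{levy} and \eqref{late},
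\begin{align*}
\lim_{m\to\infty}w_m(x)&\le\bE^x[u(X_{\sigma_s});\,\sigma_s\le\tau_U]\le G^Df(x)\\
&\le\bE^x\int_0^{r^2}f(X_t)\,dt+cR^{2-d}\|f\|_1 .
\end{align*}
Together with \eqref{s3} and \eqref{s1}, this proves \eqref{s2}.
\end{proof}

With $u$ as above and $z\in\bR^d$, put $F_z(y)=\int_{B(z,2r)^c}u(v)\,J(y,dv)$. Then
\begin{equation}\label{sandwich}
\sJ_{3r}u\le F_z\le\sJ_ru\qquad\text{on }B(z,r).
\end{equation}
By linearity and monotone convergence, \eqref{RK} and \eqref{ujs} with center $z$ remain true when $J(\cdot,A)$ is replaced by $F_z$.

\begin{proof}[Proof of Theorem \ref{T1}]
We begin with (b), using the notation of Proposition \ref{split}. If $B(z,r)$ meets $U$, then \eqref{sandwich}, \eqref{RK} and \eqref{s1} give
\begin{align*}
\int g_r(z-y)f(y)\,dy&\le\kappa(r)\,r^{2-d}\int_{B(z,r)}F_z\,dy\\
&\le\kappa(r)\,r^{2-d}\int_{D'}\sJ_ru\,dy\le c\kappa(r)u(x').
\end{align*}
For other $z$ the left side is zero. Proposition \ref{kato}, \eqref{s1} and \eqref{s2} now yield $u(x)\le ce^{K^*}\kappa(r)u(x')$.

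For (a), let $x\notin\sN$ and $B=B(x,R)$, and let $A$ be at a positive distance from $B$. Put $h=J(\cdot,A)$ and $u(y)=\bP^y(X_{\tau_B}\in A)$. Then $u$ is bounded, nonnegative and harmonic in $B$, and $u=G^Bh$ on $B\setminus\sN$ by \eqref{levy}. Proposition \ref{lower} gives
\[
u(x)\ge c\int_0^{R/M}s^{1-d}\int_{B(x,s)}h\,dy\,ds .
\]
On the other hand, the definition of $H(R)$, the symmetry of $G^B$ and \eqref{mean} give
\begin{align*}
u(x)&\le cH(R)R^{-d}\int_BG^Bh\,dy=cH(R)R^{-d}\int_Bh\,G^B1\,dy\\
&\le cH(R)R^{2-d}\int_Bh\,dy .
\end{align*}
The range $R/M\le s\le R$ contributes at most $cR^{2-d}\int_Bh$ to \eqref{fubini}. So \eqref{RK} holds at $x$, with radius $R$ and constant $cH(R)$.

Finally, let $x$ be arbitrary and $A\subset B(x,2R)^c$. Then $h$ is bounded on $B(x,3R/2)$, so both sides of \eqref{RK} are continuous in the center near $x$. Since $\sN$ is a null set, we can approach $x$ from outside $\sN$.
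\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u,f,x,x'$ be as in Proposition \ref{split}. If $k(r)<\infty$, then \eqref{sandwich}, \eqref{ujs} and \eqref{s1} give, for a.e.\ $z\in U$,
\[
f(z)\le F_z(z)\le ck(r)r^{-d}\int_{D'}\sJ_ru\,dy\le ck(r)r^{-2}u(x').
\]
By \eqref{diag}, $\bE^xf(X_t)\le\min(\|f\|_{L^\infty},ct^{-d/2}\|f\|_1)$. Hence, whether or not $k(r)$ is finite,
\[
\bE^x\int_0^{r^2}f(X_t)\,dt\le cu(x')\int_0^1\min\big(k(r),t^{-d/2}\big)\,dt\le c\,\Theta(k(r))\,u(x').
\]
Now use \eqref{s2}.
\end{proof}

\section{The scale-invariant Harnack inequality}

We now work under Assumption \ref{A4}. Constants $c$ may depend on $\alpha,\theta,L$ and on the constants in whichever of (i)--(iii) is being assumed. We write $u_B$ for the $\mu$-average of $u$ over $B$. Assumption \ref{A4}(a) gives $\bE^y\tau_{B(x,r)}\le cr^\alpha$, in the same way as \eqref{diag} gave \eqref{mean}.

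The following takes the place of Proposition \ref{kato}.

\begin{proposition}\label{morrey}
For each $\epsilon>0$ there are $\eta_0\in(0,1)$ and $c$ with the following property. Let $r\le R_0$, $m\ge0$ and $f\ge0$, and suppose that
\[
s^\alpha f_{B(y,s)}\le m\,(s/r)^\epsilon\qquad\text{for all }y\in E,\ s\le r .
\]
Then $\bE^y\int_0^{\eta_0r^\alpha}f(X_t)\,dt\le cm$ for all $y\in E$.
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $f$ is bounded. Let $S<\infty$ be the supremum over $y$ of the quantity to be estimated. Set
\[
\xi=\frac{\epsilon}{2\theta},\qquad\eta_0=\frac{1-2^{-\xi}}{2L},\qquad r_i=2^{-i}r,\qquad t_i=\eta_02^{-\xi i}r_i^\alpha\qquad(i\ge0).
\]
Fix $y$, and let $\tau_i$ be the exit time from $B_i=B(y,r_i)$. Define the stopping time
\[
T=\inf\{\tau_i:\ i\ge0,\ \tau_i\le t_i\},\qquad\inf\emptyset=\infty .
\]
By Assumption \ref{A4}(c), $\bP^y(T<\infty)\le\sum_iL\eta_02^{-\xi i}=\frac12$. If $t\le t_i$ and $t<T$, then $t<\tau_i$. So Assumption \ref{A4}(a) gives
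\begin{align*}
\bE^y\int_0^{t_0\wedge T}f(X_t)\,dt&\le\sum_i\int_{t_{i+1}}^{t_i}\bE^y[f(X_t);\,t<\tau_i]\,dt\\
&\le\sum_iLt_i\Big(\frac{r_i^\alpha}{t_{i+1}}\Big)^\theta f_{B_i}\le cm\sum_i2^{(\xi\theta-\epsilon)i}\le cm .
\end{align*}
The strong Markov property at $T$ yields $S\le cm+S/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i)$\Rightarrow$(ii). Let $B=B(x,r)$, $h=J(\cdot,A)$ and $u(y)=\bP^y(X_{\tau_B}\in A)$, so that $u=G^Bh$ on $B$. By Assumption \ref{A4}(b) and doubling,
\[
u(x)\ge\int_0^{r/L}\frac{\alpha v^{\alpha-1}}{LV(x,v)}\int_{B(x,v/L)}h\,d\mu\,dv\ge c\int_0^{r/L^2}j(x,s;A)\,\frac{ds}s .
\]
By (i), doubling and symmetry,
\[
u(x)\le c\,u_B=c\,(h\,G^B1)_B\le c\,j(x,r;A).
\]
Doubling also gives $j(x,s;A)\le c\,j(x,r;A)$ for $r/L^2\le s\le r$. This proves (ii).

\medskip
(ii)$\Rightarrow$(iii). This is a standard self-improvement. Write $j(s)=j(x,s;A)$ and $I(s)=\int_0^sj(v)\,dv/v$. We may assume $j(r)<\infty$. For $s\le r$ we have $A\subset B(x,2s)^c$, so $I(s)\le Cj(s)=CsI'(s)$ for a.e.\ such $s$. Hence $s^{-1/C}I(s)$ is nondecreasing on $(0,r]$. By doubling, $j(s)\le cj(v)$ for $s\le v\le2s$. This settles the case $s\ge r/2$, and for $s\le r/2$ it gives
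\[
j(s)\le cI(2s)\le c(s/r)^{1/C}I(r)\le c(s/r)^{1/C}j(r).
\]

\medskip
(iii)$\Rightarrow$(i). Let $u\ge0$ be bounded and harmonic in $D=B(x_0,R)$. Put $b=7L^2$.

\emph{Step 1.} Suppose that $\rho(x,x_0)+br\le R$, and let $B=B(x,r)$. We claim that
\begin{equation}\label{step}
u(x)\le c\eta^{-\theta}u_B+L\eta\sup_{B(x,br)}u,\qquad0<\eta\le\eta_0 ,
\end{equation}
where $\eta_0$ is given by Proposition \ref{morrey} for the $\epsilon$ of (iii).

Let $F(y)=\int_{B(x,br)^c}u(z)\,J(y,dz)$. For $x'\in B$, the ball $B'=B(x',5L^2r)$ lies in $B(x,6L^2r)$. So $u(x')\ge G^{B'}F(x')$ by harmonicity and \eqref{levy}. Apply Assumption \ref{A4}(b) at $x'$ with radii $v\in[4Lr,5Lr]$. For these radii, $B(x',Lv)\subset B'$ and $B(x',v/L)\supset B(x,3r)$. Integrating with respect to $t=v^\alpha$ gives $u(x')\ge cr^\alpha F_{B(x,3r)}$. Averaging over $x'\in B$, we obtain
\[
r^\alpha F_{B(x,3r)}\le c\,u_B .
\]

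Let $f=F1_B$. If $B(y,r)$ meets $B$, then $B(y,r)\subset B(x,3r)$ and $B(y,2r)\subset B(x,br)$. So (iii) and doubling give, for $s\le r$,
\[
s^\alpha f_{B(y,s)}\le C(s/r)^\epsilon r^\alpha F_{B(y,r)}\le c(s/r)^\epsilon u_B .
\]
For other $y$ the left side is zero. By Proposition \ref{morrey}, $\bE^x\int_0^{\eta_0r^\alpha}f(X_t)\,dt\le c\,u_B$.

Now let $t=\eta r^\alpha$ and $\tau=\tau_B$. Stopping at $t\wedge\tau$ gives
\begin{align*}
u(x)={}&\bE^x[u(X_t);\,t<\tau]+\bE^x[u(X_\tau);\,\tau\le t,\ X_\tau\in B(x,br)]\\
&+\bE^x[u(X_\tau);\,\tau\le t,\ X_\tau\notin B(x,br)].
\end{align*}
The first term is at most $L\eta^{-\theta}u_B$, by Assumption \ref{A4}(a). The second is at most $L\eta\sup_{B(x,br)}u$, by Assumption \ref{A4}(c). By \eqref{levy}, the third equals $\bE^x\int_0^{t\wedge\tau}f(X_v)\,dv$, which is at most $c\,u_B$. This proves \eqref{step}.

\emph{Step 2.} We absorb the last term of \eqref{step} by the usual weighted supremum argument. Let $R_1=R/(4L^2)$, $D_1=B(x_0,R_1)$ and
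\[
\omega(x)=1-\rho(x,x_0)/R_1,\qquad S=\sup_{D_1}\omega^Lu<\infty .
\]
For $x\in D_1$ take $r=R_1\omega(x)/(2b)$. Then $B(x,br)\subset D_1$, and $\omega\ge\omega(x)/2$ on $B(x,br)$. By doubling, $u_{B(x,r)}\le c\,\omega(x)^{-L}u_{D_1}$. So \eqref{step} gives
\[
S\le c\eta^{-\theta}u_{D_1}+2^LL\eta S .
\]
Fix $\eta\le\eta_0$ with $2^LL\eta\le\frac12$. Then $u\le c\,u_{D_1}$ on $B(x_0,R_1/2)$.

\emph{Step 3.} Let $z\in D_1$ and $v=2LR_1$. Then $B(z,Lv)\subset D$ and $B(z,v/L)\supset D_1$. By Assumption \ref{A4}(b) and doubling,
\[
u(z)\ge\bE^z[u(X_{v^\alpha});\,v^\alpha<\tau_{B(z,Lv)}]\ge c\,u_{D_1}.
\]
Together with Step 2, this proves (i) with $\delta_0=1/(8L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1}(a) shows that (i) implies (ii). By \eqref{fubini}, conditions (ii) and (iii) are those of Theorem \ref{T4} with $\alpha=2$, $R_0=1$ and $\gamma=d-2+\epsilon$. The proof of (ii)$\Rightarrow$(iii) above does not involve the process, so it applies at every $x\in\bR^d$.

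Suppose that (iii) holds, and take $E=\bR^d\setminus\sN$ with Lebesgue measure. Assumption \ref{A4} holds with $\theta=d/2$, by \eqref{diag} and Propositions \ref{lower} and \ref{exit}. If $u$ is harmonic in $B(z_0,R)$, it is harmonic in $B(x,R/2)$ for each $x\in B(z_0,R/2)\setminus\sN$. Any two such points are joined by a chain of such points with steps shorter than $\delta_0R/2$, and the number of steps is bounded in terms of $\delta_0$. Applying Theorem \ref{T4} along the chain gives (i).
\end{proof}

\section{Examples}

In this section $a$ is any matrix satisfying Assumption \ref{A1}, and $e_1$ is a unit vector. Constants may depend on the parameters of the example, and $\asymp$ means that the ratio of the two sides lies between two such constants.

\begin{example}[Theorem \ref{T3} is sharp]\label{E1}
Let $d\ge2$ and $\beta>0$. For $m\ge1$ put $R_m=2^{-m}$, $b_m=R_m^{-\beta}$, $\epsilon_m=R_mb_m^{-1/d}$ and $x_m=10me_1$. Let
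\[
E_m=B(x_m,\epsilon_m),\qquad F_m=B(x_m+3R_me_1,\epsilon_m),
\]
and $W_m=(E_m\times F_m)\cup(F_m\times E_m)$. Consider the density
\[
J(x,z)=(1\wedge|x-z|)^\beta e^{-|x-z|}\Big(1+\sum_mb_m1_{W_m}(x,z)\Big).
\]
The sets $W_m$ are disjoint, and $|x-z|\le5R_m$ on $W_m$. So $J(x,z)\le(1+5^\beta)e^{-|x-z|}$. Let $x,y,z$ be as in \eqref{foondun}, with $r\le1$. Then $r/2\le|x-z|\le3|y-z|$, and $(x,z)\in W_m$ forces $R_m\ge r/10$. Hence \eqref{foondun} holds with $k_r=3^\beta e\,(1+(10/r)^\beta)$, and all the hypotheses of \cite{Fo} are satisfied.

For $y\in B(x_m,R_m)$ we have $J(y,F_m)\asymp R_m^\beta|F_m|\,(1+b_m1_{E_m}(y))$. Since $b_m\epsilon_m^d=R_m^d$,
\[
\int_{B(x_m,s)}J(y,F_m)\,dy\asymp R_m^{\beta+d}|F_m|,\qquad\epsilon_m\le s\le R_m .
\]
Also $F_m\subset B(x_m,2R_m)^c$. By Theorem \ref{T1}(a) and \eqref{fubini},
\[
H(R_m)\ge c\kappa(R_m)\ge cR_m^{d-2}\int_{\epsilon_m}^{R_m}s^{1-d}ds\ge c\,\Theta(R_m^{-\beta}).
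\]
This matches Theorem \ref{T3}. In particular, under the hypotheses of \cite{Fo} the Harnack constant need not be bounded as $R\to0$.
\end{example}

\begin{example}[L\'evy kernels]\label{E2}
Let $J(x,A)=\nu(A-x)$, where $\nu$ is a symmetric L\'evy measure. Then $K^*=K$, and
\[
\int_{B(x,s)}J(y,A)\,dy=\int_A\nu(B(z-x,s))\,dz .
\]
So \eqref{RD} says that, for $s\le r\le1$,
\begin{equation}\label{levyRD}
\nu(B(z,s))\le C(s/r)^\gamma\,\nu(B(z,r))\qquad\text{for a.e. }z\text{ with }|z|\ge2r .
\end{equation}
Similarly, $\kappa(r)<\infty$ implies that $g_r*\nu$ is essentially bounded on $\{|z|>2r\}$. It is then bounded there, being lower semicontinuous. Hence $H(r)=\infty$ as soon as $\int_0^rs^{1-d}\nu(B(z,s))\,ds=\infty$ at one point with $|z|>2r$.

Suppose that $\nu$ has compact support not containing $0$, and that $\nu(B(z,s))\asymp s^\gamma$ for $z$ in the support and $s\le1$. Then \eqref{levyRD} holds with this $\gamma$. So the scale-invariant Harnack inequality holds if $\gamma>d-2$, while $H(R)=\infty$ for all small $R$ if $\gamma\le d-2$. For instance, the inequality holds for surface measure on the unit sphere, which satisfies neither \eqref{foondun} nor UJS.

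Next let $\nu$ be the L\'evy measure of $-\sum_i(-\partial_i^2)^{\alpha/2}$, where $0<\alpha<2$. It is carried by the coordinate axes and satisfies \eqref{levyRD} with $\gamma=1$. The scale-invariant inequality holds if $d\le2$, and $H(R)=\infty$ for every $R$ if $d\ge3$.
\end{example}

\begin{example}[Assumption \ref{A3} is needed in Theorem \ref{T1}]\label{E3}
Let $d\ge5$. We construct a kernel satisfying Assumption \ref{A2} such that $\kappa(r)<\infty$ and $H(r)=\infty$ for all $r\le1$. For $i\ge100$ let $\ell_i=2^{-i^2}$ and $\epsilon_i=\ell_i/\sqrt i$, and put
\[
S_i=\{\epsilon_i<|y|<2\epsilon_i\},\qquad T_i=B(\ell_ie_1,\epsilon_i),\qquad f=\sum_i\epsilon_i^{-2}1_{T_i}.
\]
All these sets are disjoint, and $f\in L^1$. The Newtonian potential of the $i$th term of $f$ at $x$ is at most $c\min(1,(\epsilon_i/|x-\ell_ie_1|)^{d-2})$. We have $|x-\ell_ie_1|\ge\ell_i/2$ for all but at most one $i$, and $\sum i^{-(d-2)/2}<\infty$. So $f$ has a bounded Newtonian potential.

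Choose disjoint sets $A_m\subset B(3e_1,1)$ with $0<|A_m|\le2^{-m}$, and put $f_m=f\wedge m$. Let
\begin{gather*}
J_1(y,z)=\sum_i\ell_i^{-2}\epsilon_i^{-d}1_{S_i}(y)1_{T_i}(z),\qquad J_2(y,z)=\sum_mf_m(y)1_{A_m}(z),\\
J(y,z)=e^{-|y-z|}+(J_1+J_2)(y,z)+(J_1+J_2)(z,y).
\end{gather*}
Assumption \ref{A2} holds, because $|y-z|\le2\ell_i$ on $S_i\times T_i$, $\sum m|A_m|<\infty$ and $f\in L^1$.

Fix $r\le1$. The kernels $J_1$ and $J_2$ vanish outside $B(0,4)\times B(0,4)$, and $J_1$ is bounded on $\{|y-z|\ge r\}$. Moreover,
\[
J_2(y,z)+J_2(z,y)\le f(y)+\sum_mm1_{A_m}(y),
\]
and the right side has a bounded Newtonian potential. So for $|z-x|\ge2r$, with constants depending on $r$,
\[
\int g_r(x-y)J(y,z)\,dy\le C_re^{-|x-z|}\le C_r'\int_{B(x,r)}J(y,z)\,dy .
\]
Thus $\kappa(r)<\infty$.

Suppose that $H(R)<\infty$ for some $R\le1$. Let $B=B(0,R)$ and $u_m(x)=\bP^x(X_{\tau_B}\in A_m)/|A_m|$. By \eqref{levy},
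\[
G^Bf_m\le u_m\le G^B(1+f)\qquad\text{on }B\setminus\sN .
\]
By symmetry and \eqref{mean}, $\int_Bu_m$ is bounded in $m$. The Harnack inequality and monotone convergence then show that $G^Bf$ is bounded on $B(0,R/2)\setminus\sN$.

Now let $2\ell_i<R$ and $x\in B(0,\epsilon_i)\setminus\sN$. By \eqref{levy} and Proposition \ref{green}(a), the process started at $x$ leaves $B(0,3\epsilon_i)$ by a jump into $T_i$ with probability at least $c\epsilon_i^2/\ell_i^2=c/i$. The same proposition, applied to $B(\ell_ie_1,3\epsilon_i/2)$, gives $G^B1_{T_i}\ge c\epsilon_i^2$ on $T_i\setminus\sN$. By the strong Markov property, $G^B(\epsilon_i^{-2}1_{T_i})(x)\ge c/i$. Summing over $i$ shows that $G^Bf(x)\to\infty$ as $x\to0$ outside $\sN$, which is a contradiction.
\end{example}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, Non-local Dirichlet forms and symmetric jump processes, \emph{Trans. Amer. Math. Soc.} 361 (2009), 1963--1999.

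\bibitem{BBK} M. T. Barlow, R. F. Bass and T. Kumagai, Parabolic Harnack inequality and heat kernel estimates for random walks with long range jumps, \emph{Math. Z.} 261 (2009), 297--320.

\bibitem{BL} S. Bobkov and M. Ledoux, Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution, \emph{Probab. Theory Related Fields} 107 (1997), 383--400.

\bibitem{BS} K. Bogdan and P. Sztonyk, Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian, \emph{Studia Math.} 181 (2007), 101--123.

\bibitem{CKS} E. A. Carlen, S. Kusuoka and D. W. Stroock, Upper bounds for symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 245--287.

\bibitem{CY} A. Chen and Z. Yu, Elliptic Harnack inequalities for mixed local and nonlocal $p$-energy form on metric measure spaces, arXiv:2510.12404.

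\bibitem{CK} Z.-Q. Chen and T. Kumagai, A priori H\"older estimate, parabolic Harnack principle and heat kernel estimates for diffusions with jumps, \emph{Rev. Mat. Iberoam.} 26 (2010), 551--589.

\bibitem{CKW2} Z.-Q. Chen, T. Kumagai and J. Wang, Elliptic Harnack inequalities for symmetric non-local Dirichlet forms, \emph{J. Math. Pures Appl.} 125 (2019), 1--42.

\bibitem{CKW1} Z.-Q. Chen, T. Kumagai and J. Wang, Heat kernel estimates and parabolic Harnack inequalities for symmetric Dirichlet forms, \emph{Adv. Math.} 374 (2020), 107269.

\bibitem{CM} Z.-Q. Chen and X. Meng, Harnack inequalities and H\"older regularities for non-local operators with diffusive components, arXiv:2612.12972.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

\bibitem{Fo} M. Foondun, Heat kernel estimates and Harnack inequalities for some Dirichlet forms with non-local part, \emph{Electron. J. Probab.} 14 (2009), 314--340; arXiv:0901.4127.

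\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GHH} A. Grigor'yan, E. Hu and J. Hu, Off-diagonal lower estimates and H\"older regularity of the heat kernel, \emph{Asian J. Math.} 27 (2023).

\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996), 403--415.

\bibitem{HY} J. Hu and Z. Yu, The weak elliptic Harnack inequality revisited, arXiv:2208.05580.

\bibitem{Ma} J. Malmquist, Towards a characterization of elliptic Harnack inequality for jump processes, arXiv:2511.08956.

\bibitem{MUW} J. Masamune, T. Uemura and J. Wang, On the conservativeness and the recurrence of symmetric jump-diffusions, \emph{J. Funct. Anal.} 263 (2012), 3984--4008.

\bibitem{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

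\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\end{thebibliography}
\end{small}

\end{document}
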